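\documentclass[leqno]{article}
\usepackage{amssymb,amsmath,enumerate}
\numberwithin{equation}{section}

\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\A}{{\mathsf A}}
\newcommand{\B}{{\mathsf B}}
\newcommand{\nz}{{\mathbb N}}
\newcommand{\ten}{\otimes}
\newcommand{\tr}{{\rm tr}}
\newcommand{\rem}{{\rm rem}}
\newcommand{\col}{{\rm col}}
\newcommand{\Lim}{\mathop{\rm Lim}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\it Proof.~~}}
\newcommand{\qd}{\hfill$\Box$\medskip}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Completely symmetric subsequences in noncommutative $L_p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
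\maketitle

\begin{abstract}
We prove that every normalized weakly null sequence in a
noncommutative $L_p$-space, $1<p<\infty$, has a completely symmetric
subsequence. The von Neumann algebra is arbitrary, the constant
depends only on $p$, and the matrix norms of the subsequence are given
by a formula of Rosenthal type. For $1<p<2$ this answers, in a
stronger form, a question of Junge and Xu. It also yields a
description of all completely symmetric subspaces in that range.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction and preliminaries}

Junge and Xu \cite{JX2} applied their noncommutative
Burkholder/Rosenthal inequalities to symmetric subspaces of
noncommutative $L_p$-spaces. A basic sequence $(y_k)\subset L_p(\M)$
is \emph{completely symmetric} with constant $\lambda$ if
\[\big\|\sum_k\eps_k\,a_{\pi(k)}\ten y_k\big\|_p\le
  \lambda\,\big\|\sum_k a_k\ten y_k\big\|_p\]
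for all finite sequences $(a_k)$ in the Schatten class $S_p$, all signs
$\eps_k$ and all permutations $\pi$. They showed that every infinite
dimensional subspace of $L_p(\M)$ contains such a sequence when
$2<p<\infty$ and $\M$ is hyperfinite. Two questions were left open
after \cite[Corollary 6.4]{JX2}. One was whether hyperfiniteness can be
dropped for $p>2$, and Huang \cite{H} has recently shown that it can.
The other was whether the statement holds for $1\le p<2$, even with
scalar coefficients. Our main result settles the range $1<p<2$ for
matrix coefficients and all von Neumann algebras. No linear
combinations are needed: it suffices to pass to a subsequence.

\begin{theorem}\label{main}
Let $1<p<\infty$ and let $\M$ be a von Neumann algebra. Every
normalized weakly null sequence in $L_p(\M)$ has a subsequence which is
completely symmetric with a constant depending only on $p$.
\end{theorem}

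The proof also identifies the subsequence. For $p>2$ we find the three
term formula of \cite[Theorem 6.2]{JX2}, which leads to the four spaces
$\ell_p$, $C_p$, $R_p$ and $C_p\cap R_p$. For $p<2$ no finite list is
possible. Indeed, $L_p$ contains the spaces $\ell_q$ and $C_q$ for
$p<q\le2$ (see \cite{X} for the latter), and even some symmetric
sequence spaces that do not embed in $L_p(0,1)$ \cite{GH}. Instead we
obtain
\[\big\|\sum_k a_k\ten x_{n_k}\big\|_p^p\ \sim_{c_p}\
 \inf_{G\ge0}\Big\{\|G\|_t^t+\sum_k\Phi(a_k,G)\Big\},
 \qquad t=\frac p{2-p}\,.\]
Here $G$ runs over $L_t(B(\ell_2)\bar\ten\M)$, and $\Phi$ is an Orlicz
type function determined by the sequence $(x_n)$.

Theorem \ref{main} cannot be improved in two respects, even for
commutative algebras and scalar coefficients. It fails for $p=1$ by an
example of Johnson, Maurey and Schechtman \cite{JMS}. For $p<2$ the
constant cannot be made arbitrarily close to $1$, by an example of
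Guerre \cite{G}. At $p=1$ we answer the question of Junge and Xu for
scalar coefficients only; see the end of section \ref{symmetric}.

\smallskip

In the commutative theory the relevant tools are Aldous' subsequence
principle and random measures \cite{A1,A2} (see also \cite{BT}), and the
stability theory of Krivine and Maurey \cite{KM}. Noncommutative
$L_p$-spaces are in general not stable \cite{MN}. The closest earlier
result for $p<2$ is due to Junge and Rosenthal and is reported in
\cite{JKO,JP}: these spaces are asymptotically symmetric, so spreading
models of weakly null sequences are symmetric. That result concerns a
fixed number of terms taken far out in the sequence. Our problem is to
control arbitrarily many terms, and all matrix coefficients, along one
subsequence. Unconditional and co-lacunary subsequences in general
noncommutative $L_p$-spaces are studied by Huang and Zhu \cite{HZ}.

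\smallskip

The proof has three ingredients. Section \ref{separation} shows that
nonlinear expressions in $\sum a_k\ten x_k$ can be approximated by sums
in which the coefficients and the vectors are separated. This makes
limits uniform in the coefficients. It is a uniform relative of Junge's
Fubini theorem \cite{J}.

A general algebra has no filtration adapted to a given subsequence. In
section \ref{large} we therefore prove the Burkholder--Gundy
inequalities in a pathwise form, free of conditional expectations.
Commutative inequalities of this kind appear in \cite{BS}. Our induction
follows the doubling argument of Pisier and Xu \cite{PX1}, combined with
Bourgain's proof of Stein's inequality \cite{Bo}.

For $p<2$ the Rosenthal norm is an infimum over decompositions. In an
optimal decomposition the $k$-th term depends on all later
coefficients, and this prevents a uniform choice of $n_k$. In section
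\ref{small} we construct a nearly optimal decomposition and a nearly
norming functional one term at a time. The rule is modelled on the
greedy algorithm for load balancing in \cite{AAG}. The applications are
collected in section \ref{symmetric}.

\smallskip

We now fix notation. We use Haagerup's spaces $L_p(\M)$ and the
functional $\tr$ on $L_1(\M)$; see \cite{PX2}. A sequence in $L_p(\M)$
is supported by a $\sigma$-finite projection, so we assume that $\M$ is
$\sigma$-finite. Put $\N=B(\ell_2)\bar\ten\M$. Matrix algebras over
$B(\ell_2)$ are identified with $B(\ell_2)$. We write $x\circ y=xy+yx$,
and $\col(x_k)$ is the column with entries $x_k$. The index conjugate to
$r$ is $r'$. Constants $c_r$ depend only on $r$ and may vary from one
occurrence to the next.

We use Haagerup's reduction theorem \cite{HJX} in the following form.
There is an algebra $\R\supset\M$ with a normal faithful conditional
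expectation onto $\M$, and there are increasing finite subalgebras
$\R_j$, such that $L_q(\M)$ and the tracial spaces $L_q(\R_j)$ sit in
$L_q(\R)$ compatibly with products, powers and $\tr$. Moreover
$\bigcup_jL_q(\R_j)$ is dense in $L_q(\R)$ for $0<q<\infty$. Thus a
trace inequality that is continuous in its entries need only be checked
for bounded elements of a finite algebra.

The following facts are standard. For positive $x,y$ we have (see
\cite{An,Ri})
\begin{equation}\label{ando}
 \|x^\theta-y^\theta\|_q\le\|x-y\|_{\theta q}^\theta\,,
 \qquad 0<\theta\le1\le q<\infty .
\end{equation}
For self-adjoint $x\in L_r$, $1<r<\infty$, let
$J_r(x)=x_+^{r-1}-x_-^{r-1}$. Then $rJ_r$ is the derivative of
$\|\cdot\|_r^r$, and $J_r$ is uniformly continuous on bounded sets.
Clarkson's inequalities and convexity give, for self-adjoint $x$ and
$y$,
\begin{align}
 \|x+y\|_r^r&\ge\|x\|_r^r+r\,\tr(J_r(x)y)+2^{1-r}\|y\|_r^r\,,
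 &&r\ge2,\label{convex}\\
 \|x+y\|_r^r&\le\|x\|_r^r+r\,\tr(J_r(x)y)+2\|y\|_r^r\,,
 &&1<r\le2.\label{smooth}
\end{align}
Let $r\ge2$, let $d_k\in L_r$ be self-adjoint, and put
$S=(\sum d_k^2)^{1/2}$ and $D=\sum\|d_k\|_r^r$. By \cite[(2.4)]{JX2} and
the noncommutative Khintchine inequality \cite{LPP},
\begin{equation}\label{khin}
 D\le\|S\|_r^r\,,\qquad
 {\mathbb E}\,\big\|\sum_k\eps_kd_k\big\|_r^r\le c_r\|S\|_r^r\,.
\end{equation}
For $r>4$, \cite[Lemma 5.2]{JX1} gives
\begin{equation}\label{interp}
 \big\|\big(\sum_kd_k^4\big)^{1/2}\big\|_{r/2}^{r/2}
 \le\|S\|_r^{r(1-\vartheta)}D^\vartheta,\qquad
 \vartheta=\frac r{2r-4}\in(0,1).
\end{equation}
Finally, for $1<q<\infty$ the triangular projection is bounded on
$L_q({\mathbb M}_m\ten\N)$, uniformly in $m$ \cite{PX2}.

\smallskip

Fix a free ultrafilter $\U$ on $\nz$. All limits in $n$ are taken along
$\U$. For a bounded sequence $w=(w(n))$ in $L_r(\N)$, $1<r<\infty$, let
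$\E w$ be its weak limit, and put
\[w^\circ=w-\E w,\qquad |w|_r=\lim_n\|w(n)\|_r\,.\]
Let $\W_r$ be the real space of bounded self-adjoint sequences with
$\E w=0$. For $z\in\W_{r'}$ and $w\in\W_r$ put
$\langle z,w\rangle=\lim_n\tr(z(n)w(n))$. For $r>2$ define
\[\Lambda_r(w_1,\dots,w_m)=\sum_k|w_k|_r^r+
 \big\|\sum_k\E(w_k^2)\big\|_{r/2}^{r/2}\,.\]
The \emph{Rosenthal norm} of $z_1,\dots,z_m\in\W_p$ is
\[\rho_p(z_1,\dots,z_m)=
 \begin{cases}
 \Lambda_p(z_1,\dots,z_m)^{1/p},&p>2,\\[1mm]
 \sup\big\{\sum_k\langle z_k,w_k\rangle\;:\;
 \Lambda_{p'}(w_1,\dots,w_m)\le1\big\},&p<2.
 \end{cases}\]
It is unchanged by permutations, by changes of sign and by the insertion
of zero terms. Moreover,
\begin{equation}\label{max}
 \rho_p(z_1,\dots,z_m)\ge\tfrac14\max_k|z_k|_p\,.
\end{equation}
This is clear for $p>2$. For $p<2$, test against $J_p(z_k)^\circ$.

\section{Separation of variables}\label{separation}

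Let $\A$ and $\B$ be sets and $1\le r<\infty$. A function
$y:\A\times\B\to L_r(\N)$ is called \emph{split} if it is a uniform
limit of finite sums
\[\sum_ib_i(\alpha)\ten v_i(\beta),\]
where $b_i:\A\to S_r$ and $v_i:\B\to L_r(\M)$ are bounded functions.
Split scalar functions are defined in the same way. Splitness is
preserved by sums, adjoints, finite matrices, products with resulting
exponent at least $1$, multiplication by bounded scalar functions of
$\alpha$, and $\tr$. If $\B=\B'\times\nz$ and $r>1$, it is also
preserved by the weak limit in the last variable. The next lemma adds
powers to this list.

\begin{lemma}\label{powers}
If $y$ is split in $L_r(\N)$ and $0<\gamma\le r$, then $|y|^\gamma$ is
split in $L_{r/\gamma}(\N)$. Consequently $\|y\|_r^r$ is split, and so
is $J_r(y)$ if $y=y^*$ and $r>1$.
\end{lemma}

\pf Since $|y|^\gamma$ is a product of smaller powers, we may assume
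$\gamma=2\theta$ with $\theta<1$. Put $q=r/\gamma$. By \eqref{ando} we
may assume $y=\sum_{j\le l}a_j(\alpha)\ten f_j(\beta)$.

By the reduction theorem and \eqref{ando}, we may further assume that,
for each $\beta$, the $f_j(\beta)$ are bounded elements of a finite
algebra $\R_{j(\beta)}$. Indeed, the number of terms and the bounds
below depend only on the $L_r$-norms of the data. The resulting
approximants can then be mapped back to $L_q(\N)$ by the conditional
expectation, which is contractive and acts on the second factor only.

Put $\delta=l\sum a_j^*a_j$, $d=l\sum f_j^*f_j$ and $\Delta=\delta\ten d$.
Write $a_j=b_j\delta^{1/2}$ and $f_j=m_jd^{1/2}$, where $b_j$ and $m_j$
have norm at most $l^{-1/2}$. Then $y=u\Delta^{1/2}$ for the contraction
$u=\sum b_j\ten m_j$. The element $h=1-u^*u$ satisfies $0\le h\le1$. It
is a sum of $l^2+1$ elementary tensors whose factors are bounded
functions of $\alpha$ and of $\beta$ respectively. We have $y^*y=x_1$,
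where
\[x_\lambda=\Delta-\lambda\,\Delta^{1/2}h\,\Delta^{1/2}.\]
By \eqref{ando} it suffices to show that $x_\lambda^\theta$ is split for
$0<\lambda<1$.

We expand $(x_\lambda+t)^{-1}$ in powers of $\lambda$ and use the formula
$x^\theta=\frac{\sin\pi\theta}\pi\int_0^\infty t^{\theta-1}x(x+t)^{-1}dt$.
This gives $x_\lambda^\theta=\Delta^\theta-\sum_{n\ge1}\lambda^nT_n$,
where
\[T_n=\frac{\sin\pi\theta}\pi\int_0^\infty t^{\theta-1}\,
 \psi(\Delta/t)\,h\,\big[g(\Delta/t)\,h\big]^{n-1}\,\psi(\Delta/t)\,dt,\]
with $\psi(x)=x^{1/2}/(1+x)$ and $g(x)=x/(1+x)$. The operator between
the two factors $\psi$ is a positive contraction, so
$0\le T_n\le\theta\Delta^\theta$. Hence the series converges uniformly
in $L_q$, and it remains to treat a single $T_n$.

Let $\sigma=\theta/(n+1)\in(0,\frac12)$. Both $e^{-\sigma x}\psi(e^x)$
and $e^{-\sigma x}g(e^x)$ are Schwartz functions. We express them by
their Fourier transforms and integrate in $\log t$. This yields
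\[T_n=\int_{\xi_0+\dots+\xi_n=0}\kappa(\xi)\,
 \Delta^{\sigma+i\xi_0}h\,\Delta^{\sigma+i\xi_1}h\cdots
 h\,\Delta^{\sigma+i\xi_n}\,d\xi\]
for a Schwartz function $\kappa$ depending only on $n$ and $\theta$.
For fixed $\xi$ the integrand is split, because
$\Delta^\zeta=\delta^\zeta\ten d^\zeta$.

On the set $\{\sum\zeta_j=\theta,\ {\rm Re}\,\zeta_j>0\}$, the function
$\Delta^{\zeta_0}h\cdots h\Delta^{\zeta_n}$ is holomorphic with values in
$L_q$. By H\"older's inequality it is bounded by
$\|\Delta\|_{r/2}^\theta$. Cauchy's estimate shows that the product of
operators in the integrand is Lipschitz in $\xi$, uniformly in
$(\alpha,\beta)$. So $T_n$ is a uniform limit of Riemann sums, and is
split.

For the last assertions, note that $\|y\|_r^r=\tr|y|^r$ and
$y_\pm=(|y|\pm y)/2$. \qd

From now on $\A$ is a fixed set of parameters. In the application it
will be the set of all sequences of coefficients. A \emph{remainder} is
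a family of sums
\[\rem_m=\sum_{k\le m}\ell_k(\alpha;n_1,\dots,n_k),\qquad m\ge1,\]
where each $\ell_k$ is a real split function on $\A\times\nz^k$ with
$\lim_{n_k}\ell_k=0$. The symbol $\rem_m$ may denote different
remainders in different places. If $F_k$ is a real split function on
$\A\times\nz^k$ for each $k$, then
$\sum_{k\le m}(F_k-\lim_{n_k}F_k)$ is a remainder. We write
$\Lim=\lim_{n_1}\cdots\lim_{n_m}$, so that $\Lim\rem_m=0$.

\begin{lemma}\label{select}
Given finitely many remainders and $\delta>0$, there is an increasing
sequence $(n_k)$ along which each of them has modulus at most $\delta$,
for all $m$ and all $\alpha\in\A$.
\end{lemma}

\pf For a finite sum $\sum_ib_i(\alpha)v_i(n)$ the limit in $n$ is
uniform in $\alpha$. The same is therefore true of any split function.
Once $n_1,\dots,n_{k-1}$ are chosen, the set of $n_k$ with
$\sup_\alpha|\ell_k|\le2^{-k}\delta$ thus belongs to $\U$. Choose
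$n_k>n_{k-1}$ in the intersection of these finitely many sets. \qd

\section{Rosenthal inequality for subsequences: $p>2$}\label{large}

In this section $r>2$ and $s=r/2$. For an arbitrary sequence of
self-adjoint elements $d_k\in L_r(\N)$ we put
\[W_m=\sum_{k\le m}d_k,\quad S_m=\big(\sum_{k\le m}d_k^2\big)^{1/2},\quad
 D_m=\sum_{k\le m}\|d_k\|_r^r\,,\quad \pi_k=W_{k-1}\circ d_k\,.\]
Thus $W_m^2-S_m^2=\sum_{k\le m}\pi_k$.

Call a map \emph{elementary} if it is built from its arguments by
finitely many sums, scalar multiples, products and powers
$|\cdot|^\gamma$, with all intermediate values in spaces $L_q$,
$1\le q<\infty$. Elementary maps are bounded on bounded sets. By Lemma
\ref{powers} they preserve split functions. A \emph{linear term} is an
expression
\[\sum_{k\le m}{\rm Re}\,\tr\big(\phi_k(d_1,\dots,d_{k-1})\,d_k\big),\]
where the $\phi_k$ are elementary maps into $L_{r'}$ that do not depend
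on $m$. For example, $\sum_{k\le m}\tr(\psi_k\pi_k)$ is a linear term if
$\psi_k\in L_{s'}$ is self-adjoint and an elementary function of
$d_1,\dots,d_{k-1}$.

We write $F_m\preceq F'_m$ if $F_m$ is at most $c_rF'_m$ plus a linear
term, for all $m$ and all sequences $(d_k)$. By \eqref{convex},
\begin{equation}\label{diag}
 D_m\preceq\|W_m\|_r^r\,.
\end{equation}

\begin{lemma}\label{pathwise}
For $2<r<\infty$ we have $\|W_m\|_r^r\preceq\|S_m\|_r^r$ and
$\|S_m\|_r^r\preceq\|W_m\|_r^r$.
\end{lemma}

\pf Assume first $r\le4$ and put $\theta=s-1\in(0,1]$, so that
$x\mapsto x^\theta$ is operator monotone. By \eqref{ando} and H\"older's
inequality, every positive $x\in L_s$ satisfies
\begin{equation}\label{step}
 \tr\big((x+d_k^2)^\theta d_k^2\big)\le\tr(x^\theta d_k^2)+\|d_k\|_r^r\,.
\end{equation}
Convexity of $\tr(x^s)$ and \eqref{step} give
\[\|S_m\|_r^r\le s\sum_{k\le m}\tr(S_k^{2\theta}d_k^2)
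 \le s\sum_{k\le m}\tr(S_{k-1}^{2\theta}d_k^2)+sD_m\,.\]
Since $S_k^{2\theta}$ increases with $k$,
\[\tr(S_m^{2\theta}W_m^2)\ge
 \sum_{k\le m}\tr\big(S_{k-1}^{2\theta}(\pi_k+d_k^2)\big).\]
Therefore $\|S_m\|_r^r\preceq\|S_m\|_r^{r-2}\|W_m\|_r^2+D_m$. Young's
inequality and \eqref{diag} yield the second assertion.

For the first assertion we use, for self-adjoint $x$ and $y$,
\[\|y\|_r^r\le\|x\|_r^r+r\,\tr\big(J_r(x)(y-x)\big)
 +c_r\,\tr\big((|x|^{r-2}+|y|^{r-2})(y-x)^2\big).\]
For real numbers this is Taylor's formula. In a finite algebra it
follows by integration against the positive measure
$\tr(e_x(d\lambda)e_y(d\mu))$, where $e_x$ and $e_y$ are the spectral
measures. The general case follows by reduction. Apply it with
$x=W_{k-1}$ and $y=W_k$. Since $W_k^2\le2W_{k-1}^2+2d_k^2$, inequality
\eqref{step} gives
\[\|W_m\|_r^r\preceq Q_m+D_m\,,\qquad\text{where }
 Q_m=\sum_{k\le m}\tr\big(|W_{k-1}|^{2\theta}d_k^2\big).\]
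Let $K\ge1$ and $H_k=W_k^2+KS_k^2$. Then $H_k-H_{k-1}=\pi_k+(K+1)d_k^2$
and $H_{k-1}^\theta\ge|W_{k-1}|^{2\theta}$. By convexity,
\[K\,Q_m+s\sum_{k\le m}\tr(H_{k-1}^\theta\pi_k)\le\tr(H_m^s)
 \le2^s\big(\|W_m\|_r^r+K^s\|S_m\|_r^r\big).\]
Choosing $K$ large, depending only on $r$, and using
$D_m\le\|S_m\|_r^r$, we obtain the first assertion.

Now let $r>4$ and assume that the lemma holds for $s=r/2$. For signs
$\eps_k$ put $V_k=\sum_{j\le k}\eps_jd_j$. The self-adjoint elements
\[V_0\circ d_1,\quad\eps_1d_1\circ W_1,\quad\dots,\quad
 V_{m-1}\circ d_m,\quad\eps_md_m\circ W_m\]
of $L_s$ add up to $V_m\circ W_m$. Apply the second assertion in $L_s$
to this sequence, and average over the signs. The part of the linear
term attached to $\eps_kd_k\circ W_k$ has mean zero, because the
preceding elements do not involve $\eps_k$. The parts attached to the
$V_{k-1}\circ d_k$ add up to a linear term for $(d_k)$. Since
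$d_k\circ W_k=\pi_k+2d_k^2$, we deduce from \eqref{khin} and
\eqref{interp} that
\[\big\|\big(\sum_{k\le m}\pi_k^2\big)^{1/2}\big\|_s^s\preceq
 \|W_m\|_r^s\|S_m\|_r^s+\|S_m\|_r^{r(1-\vartheta)}D_m^\vartheta\,.\]
The first assertion in $L_s$, applied to $(\pi_k)$, shows that
$\|W_m^2-S_m^2\|_s^s$ obeys the same bound. By the triangle inequality
and Young's inequality,
\[\|W_m\|_r^r\preceq\|S_m\|_r^r+D_m\quad\text{and}\quad
 \|S_m\|_r^r\preceq\|W_m\|_r^r+D_m\,.\]
We conclude by \eqref{khin} and \eqref{diag}. Induction covers all
$r>2$. \qd

A family $w(\alpha)\in\W_r$, $\alpha\in\A$, is called split if
$w(\alpha)(n)$ is a split function on $\A\times\nz$. We usually omit
$\alpha$ from the notation.

\begin{theorem}\label{ros}
Let $2<r<\infty$ and $w_k\in\W_r$ for $k\ge1$. Put
$W_m=\sum_{k\le m}w_k(n_k)$ and $\Lambda_m=\Lambda_r(w_1,\dots,w_m)$.
\begin{enumerate}[\rm(i)]
\item If each $w_k$ is a split family, then
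\[\|W_m\|_r^r\le c_r\Lambda_m+\rem_m\quad\text{and}\quad
 \Lambda_m\le c_r\|W_m\|_r^r+\rem_m\,.\]
\item For arbitrary fixed $w_k\in\W_r$ we have
$\Lim\|W_m\|_r^r\sim_{c_r}\Lambda_m$.
\end{enumerate}
\end{theorem}

\pf (i) Let $d_k=w_k(n_k)$. Since $\E w_k=0$, every linear term is a
remainder. By Lemma \ref{pathwise} it thus suffices to compare
$\|S_m\|_r^r$ with $\Lambda_m$. Put
\[\Sigma_k=\E(w_k^2),\quad B_m=\sum_{k\le m}\Sigma_k,\quad
 h_k=d_k^2-\Sigma_k,\quad D'_m=\sum_{k\le m}|w_k|_r^r\,.\]
Then $D_m=D'_m+\rem_m$ and $\|\Sigma_k\|_s\le|w_k|_r^2$. Also $h_k$ is
split and tends weakly to $0$ in $n_k$. We claim that, for every
$\eta>0$,
\[\|S_m^2-B_m\|_s^s\le\eta\big(\|S_m\|_r^r+\|B_m\|_s^s\big)
 +c_{r,\eta}(D_m+D'_m)+\rem_m\,.\]
For $s\le2$ this follows from \eqref{smooth}, applied to the partial
sums of $(h_k)$. For $s>2$, apply Lemma \ref{pathwise} in $L_s$ to
$(h_k)$ and note that $h_k^2\le2d_k^4+2\Sigma_k^2$. Then use
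\eqref{interp} for both $(d_k)$ and $(\Sigma_k^{1/2})$, followed by
Young's inequality. This proves the claim.

Taking $\eta$ small and recalling that $D_m\le\|S_m\|_r^r$, we get
$\|S_m\|_r^r\le c_r\Lambda_m+\rem_m$ and
$\Lambda_m\le c_r\|S_m\|_r^r+\rem_m$, as required.

(ii) Without splitness the same inequalities hold, with error terms
$\sum_{k\le m}\ell_k$ where the $\ell_k$ are bounded and
$\lim_{n_k}\ell_k=0$. These vanish under $\Lim$. \qd

\section{Rosenthal inequality for subsequences: $p<2$}\label{small}

Throughout this section $1<p<2$, $r=p'$ and $s=r/2$. Thus
$1/p=1/r+1/s'$. We begin with two estimates for columns.

\begin{lemma}\label{triangle}
Let $\Sigma_1,\dots,\Sigma_m\in L_s(\N)$ be positive and
$B_k=\sum_{j\le k}\Sigma_j$. Then
\[\big\|\col(\Sigma_k^{1/2}B_k^{s-1})\big\|_p^p\le c_p\|B_m\|_s^s\,.\]
\end{lemma}

\pf Write $s-1=l\theta$ with $l$ an integer and $0<\theta\le1$. By
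operator monotonicity, $B_k^\theta=\sum_{j\le k}\gamma_j^2$ for some
positive $\gamma_j$. For any $v_1,\dots,v_m$,
\[\col(v_kB_k^\theta)=T\big[(v_k\gamma_j)_{k,j}\big]\,\col(\gamma_j),\]
where $T$ is the projection on the entries with $j\le k$. The matrix
$(v_k\gamma_j)$ is the product of $\col(v_k)$ and $\col(\gamma_j)^*$.
Hence
\[\|\col(v_kB_k^\theta)\|_{q_1}\le
 c_p\,\|\col(v_k)\|_{q_0}\,\|B_m\|_s^\theta\]
whenever $1/q_1=1/q_0+\theta/s$ and $p\le q_1<q_0\le r$. We apply this
$l$ times, starting from $v_k=\Sigma_k^{1/2}$ and $q_0=r$. The result is
the bound $c_p\|B_m\|_s^{s-1/2}$ for the norm in $L_p$. Finally,
$p(s-\frac12)=s$. \qd

\begin{lemma}\label{column}
Let $w_k\in\W_r$ be split families. Let $G_k\in L_{s'}(\N)$ be positive
split functions of $\alpha$ alone. Then
\[\big\|\sum_{k\le m}w_k(n_k)\,G_k\big\|_p^p\le
 2\,\big\|\col\big(\E(w_k^2)^{1/2}G_k\big)_{k\le m}\big\|_p^p+\rem_m\,.\]
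\end{lemma}

\pf Put $X_m=\sum_{k\le m}w_k(n_k)G_k$, $\sigma_k=G_k\E(w_k^2)G_k$ and
$A_m=\sum_{k\le m}\sigma_k$. Let $f(x)=\tr(x^{p/2})$ for positive
$x\in L_{p/2}$, and let $F_k=f(X_k^*X_k+A_k)$. Each $F_k$ is the $p$-th
power of the norm of a split column, so it is split.

The function $f$ is concave and continuous, and it satisfies
\begin{equation}\label{submod}
 f(x+A+\sigma)-f(x+A)\le f(A+\sigma)-f(A),\qquad x,A,\sigma\ge0 .
\end{equation}
Indeed, in a finite algebra and for invertible $A$, the left side equals
$\frac p2\int_0^1\tr\big((x+A+t\sigma)^{p/2-1}\sigma\big)\,dt$, and the
power $p/2-1$ is operator decreasing. The general case follows by
reduction.

Fix $\alpha$ and $n_1,\dots,n_{k-1}$, and write $X=X_{k-1}$. The function
\[(w,h)\mapsto f\big(X^*X+X^*wG_k+G_kwX+G_khG_k+A_k\big)\]
is concave and continuous on the closed convex subset
$\{w=w^*,\ h\ge w^2\}$ of $L_r\times L_s$. So it is weakly upper
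semicontinuous there. Since $(w_k(n),w_k(n)^2)$ tends weakly to
$(0,\E(w_k^2))$, we get
\begin{align*}
 \lim_{n_k}F_k&\le f(X^*X+A_{k-1}+2\sigma_k)\\
 &\le F_{k-1}+f(A_{k-1}+2\sigma_k)-f(A_{k-1})\\
 &\le F_{k-1}+2\big(f(A_k)-f(A_{k-1})\big).
\end{align*}
The second step is \eqref{submod} and the third is concavity. Summing
over $k$ gives $\|X_m\|_p^p\le F_m\le2f(A_m)+\rem_m$. \qd

The next lemma is the key step. It decomposes $z_k$ into a diagonal
part, a column part and a row part without using the later terms. This
is why the pieces remain split.

\begin{lemma}\label{greedy}
Let $z_k\in\W_p$ be split families with $|z_k|_p\le2$, and let
$\delta_k>0$. There are split families $w_k\in\W_r$ with
$|w_k|_r^{r-1}\le2r$ such that, for all $k$ and $\alpha$,
\[\big|z_k-J_r(w_k)^\circ-\tfrac12\,G_k\circ w_k\big|_p\le\delta_k\,,\]
where $B_k=\sum_{j\le k}\E(w_j^2)$ and $G_k=B_k^{s-1}$.
\end{lemma}

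\pf Suppose that $w_1,\dots,w_{k-1}$ have been constructed. Then
$B=B_{k-1}$ is a split function of $\alpha$, and in particular it is
bounded. For fixed $\alpha$ and $w\in\W_r$ define
\begin{align*}
 \Psi(w)&=\langle z_k,w\rangle-\tfrac1r|w|_r^r
   -\tfrac1r\big(\|B+\E(w^2)\|_s^s-\|B\|_s^s\big),\\
 g(w)&=z_k-J_r(w)^\circ-\tfrac12\big(B+\E(w^2)\big)^{s-1}\circ w\ \in\W_p\,.
\end{align*}
The derivative of $\Psi$ at $w$ in the direction $h\in\W_r$ is
$\langle g(w),h\rangle$. The map $g$ is bounded and uniformly continuous
on bounded sets for the seminorms $|\cdot|_r$ and $|\cdot|_p$, uniformly
in $\alpha$. We have $\Psi(0)=0$ and
$\Psi(w)\le2|w|_r-\frac1r|w|_r^r$. So $\Psi$ is bounded above, and
$|w|_r^{r-1}\le2r$ whenever $\Psi(w)\ge0$.

Let $h(w)=J_p(g(w))^\circ$. Then $\langle g(w),h(w)\rangle=|g(w)|_p^p$.
By uniform continuity there is $\eta>0$, independent of $\alpha$, such
that
\[\Psi(w+\eta h(w))\ge\Psi(w)+\eta\,\delta_k^p/2\]
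whenever $\Psi(w)\ge0$ and $|g(w)|_p>\delta_k$. Define $w^{(0)}=0$ and
$w^{(j+1)}=w^{(j)}+\eta h(w^{(j)})$. By Lemma \ref{powers}, every
$w^{(j)}$ is a split family.

Let $j(\alpha)$ be the first index with $|g(w^{(j)})|_p\le\delta_k$. As
$\Psi$ is bounded above, this index exists and is bounded independently
of $\alpha$. Also $\Psi(w^{(j(\alpha))})\ge0$. Hence
$w_k=\sum_j1_{\{j(\alpha)=j\}}w^{(j)}$ is a finite sum of split families
and has the required properties. \qd

\begin{theorem}\label{dual}
Let $1<p<2$ and $0<\delta<1$. Let $z_k\in\W_p$ be split families with
$|z_k|_p\le2$. Then there is an increasing sequence $(n_k)$ such that
$Y_m=\sum_{k\le m}z_k(n_k)$ and $\rho_m=\rho_p(z_1,\dots,z_m)$ satisfy
\[\|Y_m\|_p^p\le c_p(\rho_m^p+\delta)\quad\text{and}\quad
 \rho_m^p\le c_p(\|Y_m\|_p^p+\delta)\]
for all $m$ and all $\alpha\in\A$.
\end{theorem}

\pf Apply Lemma \ref{greedy} with $\delta_k=2^{-k}\delta$. Put
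$W_m=\sum_{k\le m}w_k(n_k)$ and $\Lambda_m=\Lambda_r(w_1,\dots,w_m)$. We
compare both $\|Y_m\|_p^p$ and $\rho_m^p$ with $\Lambda_m$.

We start with the upper estimates. The sequence
$u_k=z_k-\frac12G_k\circ w_k$ is a split family in $\W_p$, and
$|u_k|_p\le2|w_k|_r^{r-1}+\delta_k$. By \eqref{smooth},
\[\big\|\sum_{k\le m}u_k(n_k)\big\|_p^p\le
 2\sum_{k\le m}|u_k|_p^p+\rem_m\le c_p(\Lambda_m+\delta)+\rem_m\,.\]
The rest of $Y_m$ is the real part of $\sum_{k\le m}w_k(n_k)G_k$. By
Lemmas \ref{column} and \ref{triangle}, the $p$-th power of its norm is
at most $c_p\|B_m\|_s^s+\rem_m$. Thus
\begin{equation}\label{upperY}
 \|Y_m\|_p^p\le c_p(\Lambda_m+\delta)+\rem_m\,.
\end{equation}
Fix $\alpha$, and let $v_1,\dots,v_m\in\W_r$ satisfy
$\Lambda_r(v_1,\dots,v_m)\le1$. Put $V_m=\sum_{k\le m}v_k(n_k)$. By
\eqref{upperY} and Theorem \ref{ros} (ii),
\[\sum_{k\le m}\langle z_k,v_k\rangle=\Lim\tr(Y_mV_m)
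 \le\Lim\|Y_m\|_p\,\Lim\|V_m\|_r\le c_p(\Lambda_m+\delta)^{1/p}.\]
Therefore
\begin{equation}\label{upperrho}
 \rho_m^p\le c_p(\Lambda_m+\delta).
\end{equation}

For the lower estimates we pair $z_k$ with $w_k$. By convexity,
\[\big\langle\tfrac12\,G_k\circ w_k,\,w_k\big\rangle
 =\tr\big(B_k^{s-1}(B_k-B_{k-1})\big)
 \ge\tfrac1s\big(\|B_k\|_s^s-\|B_{k-1}\|_s^s\big).\]
Also $\langle J_r(w_k)^\circ,w_k\rangle=|w_k|_r^r$. So Lemma
\ref{greedy} gives
\begin{equation}\label{pairing}
 \sum_{k\le m}\langle z_k,w_k\rangle\ge\tfrac1s\,\Lambda_m-c_p\delta .
\end{equation}
The left side is at most $\rho_m\Lambda_m^{1/r}$. By Young's inequality,
\begin{equation}\label{lowerrho}
 \Lambda_m\le c_p(\rho_m^p+\delta).
\end{equation}
Since $z_k$ and $w_k$ are weakly null, the limit in $n_k$ of
$\tr(Y_kW_k)-\tr(Y_{k-1}W_{k-1})$ is $\langle z_k,w_k\rangle$. Together
with Theorem \ref{ros} (i) this gives
\begin{equation}\label{real}
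 \tr(Y_mW_m)=\sum_{k\le m}\langle z_k,w_k\rangle+\rem_m\,,\qquad
 \|W_m\|_r^r\le c_p\Lambda_m+\rem_m\,.
\end{equation}

Now choose $(n_k)$ by Lemma \ref{select}, so that the three remainders
in \eqref{upperY} and \eqref{real} have modulus at most $\delta$. Along
this sequence, \eqref{pairing} and \eqref{real} yield
\[\tfrac1s\,\Lambda_m-c_p\delta\le\|Y_m\|_p\,(c_p\Lambda_m+\delta)^{1/r}.\]
Hence $\Lambda_m\le c_p(\|Y_m\|_p^p+\delta)$. Combined with
\eqref{upperrho}, this is the second assertion. The first follows from
\eqref{upperY} and \eqref{lowerrho}. \qd

\section{Symmetric subspaces}\label{symmetric}

Let $(x_n)$ be a weakly null sequence in $L_p(\M)$. For $a\in S_p$
define $z(a)\in\W_p$ by
\[z(a)(n)=e_{12}\ten a\ten x_n+e_{21}\ten a^*\ten x_n^*\,.\]

\begin{theorem}\label{formula}
Let $1<p<\infty$, $p\ne2$, and assume $\lim_n\|x_n\|_p>0$. Then there is
a subsequence $(x_{n_k})$ such that
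\[\big\|\sum_{k\le m}a_k\ten x_{n_k}\big\|_p\ \sim_{c_p}\
 \rho_p\big(z(a_1),\dots,z(a_m)\big)\]
for all $m$ and all $a_1,\dots,a_m\in S_p$.
\end{theorem}

\pf We may assume $\lim_n\|x_n\|_p=1$. Let $\A$ be the set of all
sequences $\alpha=(a_k)$ in the unit ball of $S_p$. Then $z_k=z(a_k)$ is
a split family, $|z_k|_p=2^{1/p}\|a_k\|_p\le2$, and
\[\big\|\sum_{k\le m}z_k(n_k)\big\|_p
 =2^{1/p}\,\big\|\sum_{k\le m}a_k\ten x_{n_k}\big\|_p\,.\]
For $p<2$ we apply Theorem \ref{dual}. For $p>2$ we apply Theorem
\ref{ros} (i) and Lemma \ref{select}. In both cases we obtain the
equivalence for the $p$-th powers up to an additive error $c_p\delta$,
with $\delta$ as small as we wish. By homogeneity it suffices to consider
coefficients with $\max_{k\le m}\|a_k\|_p=1$. Then $\rho_p\ge\frac14$ by
\eqref{max}, and the error is absorbed if $\delta$ is small enough. \qd

\noindent{\it Proof of Theorem \ref{main}.~~}For $p\ne2$ this follows
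from Theorem \ref{formula}, since $\rho_p$ is invariant under
permutations and changes of sign. For $p=2$ the space $L_2(\N)$ is the
Hilbertian tensor product of $S_2$ and $L_2(\M)$. It is then enough to
take a subsequence equivalent to an orthonormal one. \qd

For $p>2$ the Rosenthal norm in Theorem \ref{formula} is equivalent to
\[\max\Big\{\lambda_0\big(\sum_k\|a_k\|_p^p\big)^{1/p},\
 \lambda_1\big\|\big(\sum_ka_k^*a_k\big)^{1/2}\big\|_p\,,\
 \lambda_2\big\|\big(\sum_ka_ka_k^*\big)^{1/2}\big\|_p\Big\}.\]
Here $\lambda_0=\lim\|x_n\|_p$, while $\lambda_1^2$ and $\lambda_2^2$ are
the $L_{p/2}$-norms of the weak limits of $x_n^*x_n$ and $x_nx_n^*$. This
is \cite[Theorem 6.2]{JX2} without hyperfiniteness (compare \cite{H}).
For $p<2$, part (i) of the next corollary is the answer to the question
of Junge and Xu.

\begin{cor}
Let $1<p<\infty$ and let $X$ be an infinite dimensional subspace of
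$L_p(\M)$.
\begin{enumerate}[\rm(i)]
\item $X$ contains an infinite completely symmetric basic sequence with
constant $c_p$.
\item Every spreading model generated by a normalized weakly null
sequence in $X$ is $c_p$-isomorphic to a subspace of the closure of $X$.
\end{enumerate}
\end{cor}

\pf Since $L_p(\M)$ is reflexive, $X$ contains a normalized weakly null
sequence. So (i) follows from Theorem \ref{main}. For (ii), apply the
theorem to the generating sequence. The resulting subsequence is
$c_p$-equivalent to each of its own subsequences, and hence to the
spreading model. \qd

We next give the counterpart for $p<2$ of \cite[Corollary 6.8]{JX2}.
Let $t=p/(2-p)$. For $a\in S_p$ and positive $G\in L_t(\N)$ define
\[\Phi(a,G)=\sup_{w\in\W_{p'}}\big\{\langle z(a),w\rangle-|w|_{p'}^{p'}
 -\tr\big(G\,\E(w^2)\big)\big\}.\]

\begin{cor}
Let $1<p<2$. Let $(x_n)$ be a normalized basic sequence in $L_p(\M)$
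which is completely equivalent to each of its subsequences. Then $(x_n)$
is completely symmetric, and
\begin{equation}\label{orlicz}
 \big\|\sum_ka_k\ten x_k\big\|_p^p\ \sim\
 \inf_{G\ge0}\Big\{\|G\|_t^t+\sum_k\Phi(a_k,G)\Big\}
\end{equation}
for all finite sequences $(a_k)\subset S_p$. Conversely, for any
normalized weakly null sequence $(x_n)$, the right side of
\eqref{orlicz} is $c_p$-equivalent to
$\|\sum_ka_k\ten x_{n_k}\|_p^p$ for some completely symmetric
subsequence $(x_{n_k})$.
\end{cor}

\pf A normalized basic sequence in a reflexive space is weakly null. By
Theorem \ref{formula} it therefore suffices to show that $\rho_p^p$ is
$c_p$-equivalent to the right side of \eqref{orlicz}. Let $r=p'$ and
$s=r/2$, so that $t=s'$. By homogeneity, $\rho_p^p$ is a constant
multiple of
\[\sup_w\Big\{\sum_k\langle z(a_k),w_k\rangle
 -\Lambda_r(w_1,\dots,w_m)\Big\}.\]
For positive $B$ we have
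$\|B\|_s^s=\sup_{G\ge0}\{\tr(GB)-\kappa\|G\|_t^t\}$, with $\kappa>0$
depending only on $p$. So the last quantity equals
\[\sup_w\,\inf_{G\ge0}\Big\{\kappa\|G\|_t^t+\sum_k\Big(
 \langle z(a_k),w_k\rangle-|w_k|_r^r-\tr\big(G\,\E(w_k^2)\big)\Big)\Big\}.\]
The expression in braces is concave in $w$. As a function of $G$ it is
convex with weakly compact sublevel sets. By the minimax theorem
\cite[Chapter 6]{AE} we may exchange the supremum and the infimum. Since
$\Phi\ge0$, the factor $\kappa$ only affects the constant. \qd

The scalar version of the first assertion, that subsymmetric sequences
are symmetric, is due to Junge and Rosenthal (see
\cite[Remark 6.9]{JX2}). We finish with the case $p=1$.

\begin{cor}
A normalized weakly null sequence spanning a reflexive subspace of
$L_1(\M)$ has a symmetric subsequence. Every infinite dimensional closed
subspace of $L_1(\M)$ contains a symmetric basic sequence.
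\end{cor}

\pf By the theorem of Junge and Parcet \cite{JP}, a reflexive subspace of
$L_1(\M)$ embeds isomorphically in $L_p(\M)$ for some $p>1$. So Theorem
\ref{formula} applies with scalar coefficients. A nonreflexive subspace
contains $\ell_1$, by Rosenthal's $\ell_1$-theorem and the weak
sequential completeness of $L_1(\M)$. \qd

\begin{remark}{\rm
The example in \cite{JMS} shows that reflexivity cannot be omitted from
the first assertion. The embedding used above need not be a complete
isomorphism, and our constants are unbounded as $p\to1$. Thus one case
of the question in \cite{JX2} is not settled here. We do not know
whether every infinite dimensional reflexive subspace of $L_1(\M)$
contains a \emph{completely} symmetric basic sequence.
}\end{remark}

\end{document}
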